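\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\kal}{$k$-Activation-Linkage}
\newcommand{\dsn}{$d$-Activation-SNDP}
\newcommand{\ve}{\varepsilon}
\newcommand{\rk}{\mathrm{rk}}

\title{\Large\textbf{Algorithms for minimum-activation disjoint paths and survivable networks with a constant number of terminal pairs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \kal{} problem we are given an undirected graph and $k$ pairs of terminals, where $k$ is a constant. Each edge has a threshold at each of its two end nodes, and each node pays the largest of its thresholds on the chosen edges. We seek node-disjoint paths that join the pairs and minimize the total payment. Minimum-power disjoint paths is a special case.

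We give a deterministic polynomial-time algorithm that finds an optimal solution. It works whenever the payment of each node is a monotone, subadditive function of the chosen edges at that node.

The same result follows for node-connectivity survivable network design with these costs, when the total demand is a constant.

For additive edge costs, the problem was solved by Zhao and Xiao (2026). We use their scheme of storing one partial solution per region. Our regions come from minimum-cost flows, and their analysis rests on the linkage theorems of Robertson and Seymour.
\end{abstract}

\section{Introduction}

This paper settles the following question in wireless network design: for constant $k$, can node-disjoint paths of minimum activation cost between $k$ prescribed terminal pairs be found in polynomial time? An instance of this problem, \kal{}, has an undirected graph $G=(V,E)$, distinct terminals $s_1,t_1,\dots,s_k,t_k$, and non-negative thresholds $c_e^u,c_e^v$ for each edge $e=uv$. The activation cost of an edge set $F$ is
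\[
\sum_{v\in V}\max\{c_e^v : e\in F \text{ is incident to } v\},
\]
where an empty maximum is zero. The task is to join $s_i$ to $t_i$, for every $i$, by node-disjoint paths whose union has minimum cost. Activation costs were introduced by Panigrahi \cite{P11}, and the case $c_e^u=c_e^v$ is the minimum-power model. Alqahtani and Erlebach \cite{AE14} solved the problem on graphs of bounded treewidth. For general graphs we know of no earlier exact polynomial-time algorithm, even for $k=2$ and power costs.

We give such an algorithm for every constant $k$, see Theorem~\ref{thm:main}. It is deterministic, the costs may be given in binary, and the maximum may be replaced by any monotone, subadditive function.

We also solve \dsn{}, see Section~\ref{sec:sndp}. Here some node pairs $s,t$ have demands $d(s,t)$ whose sum $d$ is a constant. We seek an edge set of minimum activation cost that contains $d(s,t)$ internally disjoint $s,t$-paths for each pair.

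Two recent results are closest to ours. First, the problem of activating $k$ internally disjoint paths between a \emph{single} pair $s,t$ was studied in \cite{LN10,NK24}, and it is solved in time $n^{O(k)}$ in \cite{Act}. That algorithm also handles directed graphs, where two prescribed pairs already make feasibility NP-complete \cite{FHW80}. Second, Zhao and Xiao \cite{ZX26} solved the problem with $k$ prescribed pairs for \emph{additive} edge costs. Previously, Bj\"orklund and Husfeldt \cite{BH19} had given a randomized algorithm for two pairs and unit costs. For undirected graphs and constant $k$, our theorems cover both of these problems. Our exponent is much larger than those of \cite{Act,ZX26}, and we do not estimate it. It must depend on $k$ unless $\mathrm{FPT}=\mathrm{W[1]}$, already for additive costs \cite{L21}.

From \cite{ZX26} we take the plan of listing polynomially many regions and keeping a cheapest partial solution in each. Their regions are Voronoi cells, and the analysis compares shortcuts exactly with the sections that they replace. Activation costs agree with edge lengths only up to a factor of two, so we need an argument that tolerates constant factors. Our regions are balls in the residual graph of a small minimum-cost flow. We show that a ball of random radius cuts few edges of the optimal solution, and that the part of the solution inside it consists of a few pieces of a smaller scale. The main ingredient is a separator theorem for the nodes that all solutions must use (Proposition~\ref{prop:essential}).

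\section{Preliminaries}

Graphs are undirected and may have parallel edges. We write $n=|V(G)|$ and $m=|E(G)|$, and $\delta(v)$ is the set of edges of $G$ at $v$. A path may consist of one node. ``Disjoint'' means node-disjoint, and we often identify a subgraph with its node set. For standard facts on treewidth we refer to \cite{Diestel}.

\subsection{Linkages and treewidth}

A \emph{linkage} for a list of node pairs is a set of disjoint paths, one joining each pair. In auxiliary instances the two nodes of a pair may coincide. A node is \emph{essential} if every linkage contains it.

\begin{proposition}[Robertson and Seymour \cite{RS13,RS21,RS22}]\label{prop:RS}
For each $k$ there is a number $\omega$ such that the following hold for every graph $\Gamma$ with $k$ pairs and at least one linkage.
\begin{itemize}
\item[(i)] If the linkage is unique and contains all nodes, then $\Gamma$ has treewidth at most $\omega$.
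\item[(ii)] If $\Gamma$ has treewidth more than $\omega$, then some linkage avoids some node.
\end{itemize}
\end{proposition}

We use three more facts. A graph of treewidth $w$ with non-negative node weights has a set of at most $w+1$ nodes whose deletion leaves components of at most half the total weight. A graph with a bramble of order $w+1$ has treewidth at least $w$. By the grid theorem, a graph of sufficiently large treewidth contains a subdivided wall, of maximum degree three, whose treewidth is as large as we wish.

\subsection{Local costs}

A \emph{local cost} assigns to each node $v$ a function $g_v$ from the subsets of $\delta(v)$ to the non-negative integers, such that $g_v(\emptyset)=0$ and
\[
g_v(A)\le g_v(A\cup B)\le g_v(A)+g_v(B)\qquad\text{for all }A,B\subseteq\delta(v).
\]
The cost of an edge set $F$ is $c(F)=\sum_v g_v(F\cap\delta(v))$. After scaling, rational activation costs, node costs and edge costs are all local costs. The \emph{length} of an edge $e=uv$ is $\ell(e)=g_u(\{e\})+g_v(\{e\})$, and $\ell(J)$ is the total length of the edges of a subgraph $J$.

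\subsection{Tie-breaking and basic computations}

We assume that each $g_v$ can be evaluated in polynomial time. Number the edges $e_0,\dots,e_{m-1}$, and replace $g_v(A)$ by $2^{m+1}g_v(A)+\sum_{e_i\in A}2^i$. This is again a local cost, and its optimal solution is optimal for the old cost. Thus, we may assume that lengths are positive integers, and that distinct edge sets have distinct costs and distinct lengths.

For node sets $A,B$ of equal size, a shortest set of $|A|$ disjoint paths from $A$ to $B$ is then unique, if one exists. It can be found by a minimum-cost flow computation.

\section{Separators for essential nodes}\label{sec:essential}

Costs play no role in this section. Let $\Gamma$ be a graph with $k$ pairs and at least one linkage, and let $X$ be a set of essential nodes. For $Y\subseteq V(\Gamma)$, let $\rk(Y)$ be the maximum number of disjoint paths from $Y$ to $X$. This function is monotone and subadditive, and a single node has rank at most one.

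The first lemma uses a linkage that is minimal with respect to a set of disjoint paths. This is a known way to apply Proposition~\ref{prop:RS}(i), see for example \cite{GST23}.

\begin{lemma}\label{lem:peel}
There is a number $q$, depending only on $k$, such that $\rk(K)<q$ for every connected node set $K$ that is avoided by some linkage.
\end{lemma}
\begin{proof}
Put $h=2\omega+4$, $q_h=h$, $q_i=(k+i)(q_{i+1}+2)$ for $0\le i<h$, and $q=q_0$. Suppose that $B_1,\dots,B_q$ are disjoint paths from $K$ to $X$, each having only its first node in $K$. Let $B=\bigcup_j(B_j-K)$. Among the linkages that avoid $K$, choose $L$ with the fewest edges outside $B$.

In $L\cup B$, contract the common edges of $L$ and $B$. Then contract edges of $B$ to merge each node outside $L$ into a node of $L$. This is possible because each $B_j$ ends in $X\subseteq V(L)$. Call the result $\Gamma'$. The image of $L$ is a linkage that spans $\Gamma'$. Any other linkage of $\Gamma'$ omits an edge of this image, so it lifts to a linkage in $L\cup B$ with fewer edges outside $B$. Hence no other linkage exists, and $\Gamma'$ has treewidth at most $\omega$.

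Put $K_0=K$. For $i=0,\dots,h$ we construct a linkage $L_i$ and a set $I_i$ of at least $q_i$ indices, together with disjoint subpaths $K_1,\dots,K_i$ of $L$, such that:
\begin{itemize}
\item[(a)] $L_i$ avoids $K_i$.
\item[(b)] For $j\in I_i$, the path $B_j$ meets each of $K_0,\dots,K_i$, and its last node $u_j$ in their union lies in $K_i$.
\item[(c)] There are $k+i$ disjoint paths that are subpaths of both $L$ and $L_i$ and avoid $K_0,\dots,K_i$. For $j\in I_i$, they contain every node of $L_i$ that lies on $B_j$ after $u_j$.
\end{itemize}
Start with $L_0=L$ and all $q$ indices. Given step $i<h$, let $v_j$ be the first node of $L_i$ on $B_j$ after $u_j$, for $j\in I_i$. It exists because $B_j$ ends in an essential node. One path $W$ from (c) contains at least $q_{i+1}+2$ of the nodes $v_j$. Let $v_{j'}$ and $v_{j''}$ be the first and last of them on $W$, and let $K_{i+1}$ be the part of $W$ strictly between these two.

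To obtain $L_{i+1}$, replace this part by a detour that goes from $v_{j'}$ back along $B_{j'}$ to $u_{j'}$, through $K_i$ to $u_{j''}$, and along $B_{j''}$ to $v_{j''}$. The interior of the detour avoids $L_i$. Let $I_{i+1}=\{j\in I_i: v_j\in K_{i+1}\}$, and replace $W$ in (c) by the two components of $W-K_{i+1}$. The new nodes of the linkage lie in $K_i\cup B_{j'}\cup B_{j''}$, so (a)--(c) continue to hold.

In the end, each of $K_1,\dots,K_h$ meets each of $h$ paths $B_j-K$. A node of $\Gamma'$ lies in the image of at most one of these $h$ paths. It also lies in the images of at most two of the $K_i$. Otherwise, one of the $K_i$ would be contained in a common subpath of $L$ and a single $B_j$. Hence the images of the sets $K_i\cup(B_j-K)$ form a bramble of order at least $h/2=\omega+2$ in $\Gamma'$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:essential}
There is a number $\beta\ge1$, depending only on $k$, such that some set $S$ of at most $\beta$ nodes leaves at most $|X|/2$ nodes of $X$ in each component of $\Gamma-S$.
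\end{proposition}
\begin{proof}
Fix a linkage $L$. Cut each of its paths greedily into \emph{segments} of rank exactly $q$, except that the last segment may have smaller rank. Each component of $\Gamma-V(L)$ has rank less than $q$, by Lemma~\ref{lem:peel}. Let $\Gamma^*$ be obtained by contracting each segment and each such component to a node.

We claim that the treewidth of $\Gamma^*$ is at most some $w$ that depends only on $k$. Otherwise, $\Gamma^*$ contains a subdivided wall of treewidth more than $4\omega+3$. The component nodes are pairwise non-adjacent. Contract each component node of the wall into one of its neighbours in the wall. Each contracted set has at most four nodes, so the treewidth remains larger than $\omega$. Add the remaining segment nodes and the edges of the image of $L$. We obtain a minor of $\Gamma$ that has a linkage and has one node for each segment.

By Proposition~\ref{prop:RS}(ii), a linkage of this minor avoids some node. It lifts to a linkage of $\Gamma$ that avoids a whole segment. That segment contains no terminal, so it is not the last one on its path, and it has rank $q$. This contradicts Lemma~\ref{lem:peel} and proves the claim.

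Weight each node of $\Gamma^*$ by the number of nodes of $X$ that it represents. Take at most $w+1$ nodes whose deletion leaves components of weight at most $|X|/2$, and let $Y$ be their preimage in $\Gamma$. Then $\rk(Y)\le(w+1)q$. By Menger's theorem, a set $S$ of at most $\beta:=(w+1)q$ nodes meets all paths from $Y$ to $X$. A component of $\Gamma-S$ that meets $X$ avoids $Y$, so it lies in one component of $\Gamma-Y$.
\end{proof}

\section{Separators for short subgraphs}\label{sec:short}

In this section and the next, we fix a feasible instance of \kal{} with a local cost, and $H$ denotes its unique optimal linkage. We show that a short subgraph of $G$ cannot connect many heavy parts of $H$ robustly.

The \emph{weight} of a node $v$ of $H$ is $w(v)=g_v(\delta(v)\cap E(H))$. Each edge $uv$ of $H$ has length at most $w(u)+w(v)$. For a subgraph $J$ of $G$ and a set $D\subseteq V(H)$, let $\Gamma(J,D)$ be the graph on $V(G)$ formed by the edges of $J$ and the edges of $H$ that have no end in $D$.

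\begin{lemma}\label{lem:exchange}
If $\Gamma(J,D)$ has a linkage, then $w(D)\le\ell(J)$.
\end{lemma}
\begin{proof}
By monotonicity and subadditivity, this linkage costs at most $c(E(H))-w(D)+\ell(J)$.
\end{proof}

\begin{definition}[Blocks]
Let $r>0$. Scan each path of $H$ from $s_i$ to $t_i$, and close the current subpath as soon as its weight reaches $r$. The resulting subpaths partition $V(H)$ and are called \emph{$r$-blocks}. A block is \emph{full} if its weight is at least $r$.
\end{definition}

At most $k$ blocks are not full. In any block, the nodes other than the last have total weight less than $r$, so they form a path of length at most $2r$. At most three further edges of $H$ meet the block.

\begin{lemma}\label{lem:core}
There is a number $f$, depending only on $k$, and for each $\mu\ge1$ a number $\gamma\in(0,1)$, depending only on $k$ and $\mu$, with the following property. Let $J\subseteq G$ be a union of at most $\mu$ paths, with $\ell(J)<\gamma r$. Let $X\subseteq V(J)$ consist of nodes in distinct full $r$-blocks. Then some set $S$ of at most $f$ nodes leaves at most $|X|/4$ nodes of $X$ in each component of $J-S$.
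\end{lemma}
\begin{proof}
Put $f_0=\max\{\beta^2,6\beta\}$, $h=4\beta+1$ and $\gamma=1/(10\mu h^2)$. It suffices to prove the statement with $f_0$ in place of $f$ and $2/3$ in place of $1/4$. Indeed, we can then apply it to the part of $X$ in each component that still has more than $|X|/4$ nodes of $X$. There are at most three such components at a time, and $(2/3)^4<1/4$, so four rounds give $f=12f_0$.

Suppose that this statement fails. Then $|X|>f_0$. For each $S$ with $|S|\le f_0$, a unique component $J(S)$ of $J-S$ contains more than $2|X|/3$ nodes of $X$. Note that $J(S')\subseteq J(S)$ whenever $S\subseteq S'$ and $|S'|\le f_0$. Call a node set \emph{thin} if it is disjoint from $J(S)$ for some $S$ with $|S|\le\beta$. Single nodes are thin, and so are sets disjoint from $J$. Let $T_x$ be the block that contains $x\in X$.

\medskip\noindent\emph{Case 1: each $T_x$ has a thin subpath $Y_x$ of weight at least $\gamma r$.}
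In $H\cup J$, contract each $Y_x$ to a node $y_x$. The image of $H$ is a linkage. Each $y_x$ is essential, because a linkage avoiding it would lift to $\Gamma(J,Y_x)$, contrary to Lemma~\ref{lem:exchange}. Apply Proposition~\ref{prop:essential} to the nodes $y_x$, and let $Y$ be the preimage of the separator.

The set $Y$ is a union of at most $\beta$ thin sets, so it is disjoint from $J(S)$ for some $S$ with $|S|\le\beta^2$. Also, $Y$ meets at most $\beta$ of the blocks $T_x$. Hence more than $2|X|/3-\beta>|X|/2$ of these blocks avoid $Y$ and meet $J(S)$. Their nodes $y_x$ lie in one component after the separator is deleted, a contradiction.

\medskip\noindent\emph{Case 2: for some block $T=T_x$, every thin subpath has weight less than $\gamma r$.}
Assign each node $v$ of $T$ to an \emph{anchor} $\alpha(v)$, namely a node of $V(T)\cap V(J)$ nearest to $v$ along $T$. The \emph{load} of a node is the total weight assigned to it. Single nodes of $T$, and subpaths of $T$ disjoint from $J$, weigh less than $\gamma r$. So each load is less than $3\gamma r$.

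One of the paths that form $J$ has total load at least $r/\mu=10h^2\gamma r$. Cutting it greedily gives disjoint subpaths $Q_1,\dots,Q_h$, each of load at least $5h\gamma r$.

Next, partition $T$ into subpaths with weights in $[\gamma r,3\gamma r)$. The anchors in one part have total load less than $5\gamma r$, so each $Q_i$ meets at least $h$ parts. Choose distinct parts $Y_1,\dots,Y_h$ such that $Y_i$ meets $Q_i$. None of these parts is thin.

Let $D$ be an inclusion-wise maximal subset of $V(T)\setminus\bigcup_iY_i$ such that $\Gamma:=\Gamma(J,D)$ has a linkage. Then $w(D)<\gamma r$ by Lemma~\ref{lem:exchange}. By maximality, every node of $T$ outside $D\cup\bigcup_iY_i$ is essential in $\Gamma$. The set $D\cup\bigcup_iY_i$ weighs less than $(3h+1)\gamma r\le 5h\gamma r$. Hence, for each $i$, some essential node $v$ has its anchor on $Q_i$.

This anchor is essential too. To see this, note that a linkage of $\Gamma$ through a node of $H$ outside $J$ must use all edges of $H$ at that node. So every linkage follows $T$ from $v$ to $\alpha(v)$.

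We now have an essential node $x_i$ on each $Q_i$. Apply Proposition~\ref{prop:essential} to $\Gamma$ and $\{x_1,\dots,x_h\}$, and let $S$ be the separator. At least $h-2\beta>h/2$ of the sets $Q_i\cup Y_i$ avoid $S$. Each of them is connected in $\Gamma$, and it meets $J(S)$ because $Y_i$ is not thin. So more than $h/2$ of the nodes $x_i$ lie in one component of $\Gamma-S$, a contradiction.
\end{proof}

\section{Exact algorithm for \kal{}}\label{sec:alg}

The algorithm builds a pool of paths that contains larger and larger subpaths of $H$. We first define the scale of a subpath and the regions, and prove one structural lemma. We then state the algorithm.

Let $f$ be as in Lemma~\ref{lem:core}, and put
\[
N=33f,\qquad \mu=1+(2f+3)N,\qquad \ve=\gamma/(5\mu),
\]
where $\gamma$ is the number given by that lemma for $\mu$. Below, ``bounded'' means bounded by a function of $k$.

\begin{definition}[Combs and small subpaths]
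An \emph{$r$-comb} from a node set $R$ is a set of disjoint paths of $G$, called \emph{teeth}. Each tooth starts in $R$ and has length at most $\ve r$, and the teeth end in distinct full $r$-blocks. A subpath $R$ of $H$ is \emph{$r$-small} if $\ell(R)\le\ve r/4$ and every $r$-comb from $R$ has at most $N$ teeth.
\end{definition}

Let $C$ be a set of disjoint paths of $G$, each with a direction. Define a digraph with two nodes $v^-,v^+$ for each $v\in V$, and with the following arcs:
\begin{itemize}
\item for each edge $e=uv$, the arcs $u^+\to v^-$ and $v^+\to u^-$, of length $\ell(e)$;
\item for each node $v$ outside $C$, the arc $v^-\to v^+$, of length zero;
\item for each path $v_1,\dots,v_p$ of $C$, the arcs $v_p^+\to v_p^-\to v_{p-1}^+\to\dots\to v_1^+\to v_1^-$, of length zero.
\end{itemize}
This is the residual graph of $C$ for unit node capacities, with the backward arcs given length zero. For $M\subseteq V$, let $a(v)$ and $b(v)$ be the distances from $\{x^-:x\in M\}$ to $v^-$ and to $v^+$. These may be infinite. For each edge $e=uv$ we have
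\begin{equation}\label{eq:lip}
a(v)\le b(u)+\ell(e).
\end{equation}
Call $v$ a \emph{gate} at level $\theta$ if $a(v)\le\theta<b(v)$. Outside $C$ we have $a(v)=b(v)$. Along a path of $C$ we have $a(v_1)\le b(v_1)\le a(v_2)\le\cdots$. Thus all gates lie on $C$, and each path of $C$ has at most one gate at each level.

\begin{definition}[Regions]
Choose $A,B,M\subseteq V$ with $|A|=|B|\le N$ and $|M|\le2N+1$. Let $C$ be the shortest set of $|A|$ disjoint paths from $A$ to $B$, if it exists. Each set $\{v:a(v)\le\theta\}$ obtained from $C$, $M$ and a real number $\theta$ is a \emph{region}.
\end{definition}

There are $n^{O(N)}$ regions. They can be listed in polynomial time without knowing $H$.

\begin{lemma}\label{lem:region}
There is a number $K\ge k$, depending only on $k$, such that every $r$-small subpath $R$ of $H$ lies in a region $U$ with the following properties.
\begin{itemize}
\item[(i)] At most $K$ edges of $H$ have exactly one end in $U$, and $H[U]$ has at most $K$ components.
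\item[(ii)] $H[U]$ is a union of at most $K$ paths, each of which is a single node, a single edge, or $(r/4)$-small.
\end{itemize}
Here $H[U]$ is the subgraph of $H$ induced by $U\cap V(H)$.
\end{lemma}
\begin{proof}
Put $\lambda=\ve r$. Among all sets of disjoint paths from $R$ to distinct full $r$-blocks, choose $C$ to maximize $\sum_{Q\in C}(\lambda-\ell(Q))$. Each path of $C$ has length at most $\lambda$, so $C$ is an $r$-comb and $|C|\le N$. Each path meets $R$ only in its first node. Moreover, $C$ is the shortest set of disjoint paths from its set $A$ of first nodes to its set $B$ of last nodes.

Let $M$ consist of $A$ and one node from each component of $R-A$. Then $|M|\le2N+1$, and $a(v)\le\ell(R)\le\lambda/4$ for all $v\in R$.

Let $Y$ be the union of the $r$-blocks that meet $B$ or are not full. There are at most $N+k$ such blocks. We claim that
\begin{equation}\label{eq:far}
b(v)\ge\lambda\qquad\text{for all }v\in V(H)\setminus Y.
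\end{equation}
Suppose that $b(v)$ is finite, and take a shortest path from some $x^-$, with $x\in M$, to $v^+$. We have $x\notin A$, since no arc leaves $x^-$ for $x\in A$. Augmenting $C$ along this path and discarding cycles gives disjoint paths from $A\cup\{x\}$ to $B\cup\{v\}$, of total length at most $\ell(C)+b(v)$. They end in distinct full blocks, so \eqref{eq:far} follows from the choice of $C$.

\medskip\noindent(i) We use the usual random-radius argument. Choose $\theta$ uniformly from $[\lambda/4,\lambda/2]$, and let $U=\{v:a(v)\le\theta\}$. Then $R\subseteq U$. By \eqref{eq:far}, each node of $H[U]$ lies in $Y$ or is one of at most $N$ gates at level $\theta$.

Suppose that $e=uv$ is an edge of $H$ with $u\in U$ and $v\notin U$, and that $u$ is not a gate. Then $u\in Y$, and \eqref{eq:lip} gives $b(u)\le\theta<b(u)+\ell(e)$. For a given $e$ and $u$, this has probability at most $\min\{1,4\ell(e)/\lambda\}$. Summing over the nodes $u$ of one block and their edges in $H$ gives at most $16/\ve+6$. Hence we can fix $\theta$ so that at most $2N+(N+k)(16/\ve+6)$ edges of $H$ leave $U$. The number of components of $H[U]$ exceeds this by at most $k$.

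\medskip\noindent(ii) Partition $Y$ into subpaths of $H$, called \emph{cells}, each of length at most $\lambda/16$ and contained in a single $(r/4)$-block. A bounded number of cells suffices. Indeed, an $r$-block without its last node has length at most $2r$ and meets at most five $(r/4)$-blocks.

By (i), the nodes of $H[U]$ are partitioned into the gates on $H$ outside $Y$ and a bounded number of subpaths $R'$ of cells. These pieces are joined in $H[U]$ by a bounded number of edges. So it suffices to split each $R'$ into a bounded number of $(r/4)$-small subpaths.

Cut $R'$ greedily into maximal $(r/4)$-small parts. The length condition holds automatically, and adding one node increases the maximum number of teeth by at most one. So each part except the last has an $(r/4)$-comb with exactly $N$ teeth. Fix such a comb for each of these parts, and define the \emph{signature} of the part to be the set of cells in which its teeth end. The number of possible signatures is bounded. It remains to show that no $t=2f+1$ parts have the same signature.

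Suppose that $R_1,\dots,R_t$ do, and let $C_1,\dots,C_t$ be their combs. Let $J$ be the union of $R'$, $C$, $C_1,\dots,C_t$ and the cells of the common signature. It is a union of at most $\mu$ paths of length at most $\lambda$, so $\ell(J)<\gamma r/4$. Apply Lemma~\ref{lem:core} twice: to $B$ at scale $r$, and to the set $B_1$ of last nodes of $C_1$ at scale $r/4$. We obtain a set $S$ of at most $2f$ nodes such that each component of $J-S$ contains at most $N/4$ nodes of $B$ and at most $N/4$ nodes of $B_1$.

Some part $R_i$ avoids $S$. Let $W$ be the component of $J-S$ that contains it. At least $N-2f$ teeth of $C_i$ lie in $W$. We bound their number according to where they end.

The teeth that end in $Y$ end in distinct cells, and each of these cells contains a node of $B_1$. At most $2f$ of the cells meet $S$, and the others lie in $W$. So there are at most $N/4+2f$ such teeth.

Now consider a tooth $v_1,\dots,v_p$ in $W$ that ends outside $Y$. We have $a(v_1)\le\lambda/2$, and $b(v_p)\ge\lambda$ by \eqref{eq:far}. For a level $\theta'\in[\lambda/2,\lambda)$, let $j$ be the first index with $b(v_j)>\theta'$. Either $v_j$ is a gate at level $\theta'$, or $j>1$ and $b(v_{j-1})\le\theta'<a(v_j)$. By \eqref{eq:lip}, the levels of the second kind have measure at most the length of the tooth, which is at most $\lambda/4$. Thus the tooth contains a gate for at least half of the levels in $[\lambda/2,\lambda)$.

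A path of $C$ that meets $W$ either meets $S$ or has its last node in $W$. So $W$ contains at most $N/4+2f$ gates at each level. The teeth are disjoint, and hence at most $2(N/4+2f)$ teeth in $W$ end outside $Y$.

Altogether, $N-2f\le3(N/4+2f)$. This gives $N\le32f$, a contradiction.
\end{proof}

We can now describe the algorithm. A \emph{key} is a triple $(U,Z,\Pi)$, where $U$ is a region, $Z$ is a set of at most $K$ edges with exactly one end in $U$, and $\Pi$ is a list of at most $K$ pairs of nodes of $U$. Given a pool $\mathcal P$ of paths, a \emph{candidate} for this key is a linkage for $\Pi$ in $G[U]$ that is a union of at most $K$ members of $\mathcal P$. The \emph{value} of a candidate with edge set $F$ is
\[
\sum_{v\in U}g_v\bigl((F\cup Z)\cap\delta(v)\bigr).
\]
The pseudo-code follows. The constants $N$, $K$ and $\ve$ are fixed once $k$ is fixed.

\begin{center}
\begin{minipage}{0.92\textwidth}
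\textbf{Algorithm} $\mathcal A_{\mathrm{link}}(G,g,(s_i,t_i)_{i=1}^k)$\\
(Initialize) $\mathcal P:=$ all paths of $G$ with at most one edge;\\
\textsc{For} $i=1,\dots,\lceil\log_4(4\ell(G)/\ve)\rceil$:\\
\mbox{}\quad $\mathcal P':=\mathcal P$;\\
\mbox{}\quad \textsc{For} each key that has a candidate with respect to $\mathcal P$:\\
\mbox{}\qquad find a candidate of minimum value;\\
\mbox{}\qquad add all subpaths of its paths to $\mathcal P'$;\\
\mbox{}\quad \textsc{End For};\\
\mbox{}\quad $\mathcal P:=\mathcal P'$;\\
\textsc{End For};\\
\textsc{Output} a cheapest linkage for the $k$ terminal pairs whose paths are in $\mathcal P$,\\
\mbox{}\quad or report infeasibility if there is none.
\end{minipage}
\end{center}

\begin{lemma}\label{lem:correct}
After round $i$, the pool contains every $4^i$-small subpath of $H$.
\end{lemma}
\begin{proof}
A $1$-small subpath has length less than one, so it is a single node. This proves the case $i=0$.

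Let $R$ be $4^i$-small with $i\ge1$, and let $U$ be given by Lemma~\ref{lem:region}. Let $Z$ be the set of edges of $H$ that leave $U$, and let $\Pi$ list the pairs of ends of the components of $H[U]$. Then $(U,Z,\Pi)$ is a key. By induction, $H[U]$ is a candidate for it in round $i$.

Replacing $H[U]$ in $H$ by any other candidate gives another linkage for the terminal pairs. The cost changes by exactly the difference of the two values. Since $H$ is the unique optimum, $H[U]$ is the unique candidate of minimum value. So its subpath $R$ enters the pool.
\end{proof}

\begin{theorem}\label{thm:main}
For every constant $k$, Algorithm $\mathcal A_{\mathrm{link}}$ solves \kal{} exactly in deterministic polynomial time. The same holds for every local cost.
\end{theorem}
\begin{proof}
The algorithm outputs only feasible linkages. Suppose that the instance is feasible, and let $r=4^i$ for the last round $i$. Then $r\ge4\ell(G)/\ve>w(H)$, so no $r$-block is full and each path of $H$ is $r$-small. By Lemma~\ref{lem:correct}, all these paths are in the final pool, and the output is $H$.

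The number of rounds is $O(\log\ell(G))$, which is polynomial in the input size. There are $(n+m)^{O(N+K)}$ keys, and each adds at most $n^2$ paths to the pool in each round. So the pool has polynomial size. The candidates are found by trying all sets of at most $K$ members of the pool.
\end{proof}

\section{Exact algorithm for \dsn{}}\label{sec:sndp}

We reduce \dsn{} to Theorem~\ref{thm:main} by enumerating the nodes of degree at least three in an optimal solution. Bansal, Cheriyan, Grout and Ibrahimpur \cite{BCGI} used this enumeration for 2-connected Steiner subgraphs with additive costs. For general demands, the number of such nodes is bounded by the following result.

\begin{proposition}[Xu and Han \cite{XH}]\label{prop:hubs}
For all positive integers $d_1,\dots,d_p$ there is a number $h$ with the following property. Take an undirected graph, and attach $p$ new sources by outgoing arcs and $p$ new sinks by incoming arcs. Suppose that, for each $i$, the minimum node cut between source $i$ and sink $i$ has size $d_i$. Then some subgraph has the same minimum cut sizes and has at most $h$ nodes of degree at least three, apart from the sources and sinks.
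\end{proposition}

\begin{lemma}\label{lem:hubs}
An inclusion-wise minimal solution $F$ of \dsn{} has maximum degree at most $2d$. The number of its nodes of degree at least three is bounded by a function of $d$.
\end{lemma}
\begin{proof}
For each demand, fix the required paths in $F$. By minimality, $F$ is the union of these $d$ paths, which gives the degree bound.

Subdivide every edge of $F$ once. For each demand $(s,t)$, join a new source to the subdivision nodes on the first edges of its paths, and a new sink to those on the last edges. The minimum node cut between them has size $d(s,t)$. Take the subgraph given by Proposition~\ref{prop:hubs}, delete the sources and sinks, and restore the at most $2d$ first and last edges in full. By Menger's theorem, the result contains $d(s,t)$ internally disjoint $s,t$-paths for each demand. By minimality, it is the whole subdivision of $F$. So $F$ has at most $h+4d$ nodes of degree at least three.
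\end{proof}

\begin{corollary}
For every constant total demand $d$, \dsn{} can be solved exactly in deterministic polynomial time. The same holds for every local cost.
\end{corollary}
\begin{proof}
Let $F$ be an optimal solution that is inclusion-wise minimal. Let $M$ consist of the demand nodes and the nodes of degree at least three in $F$, and let $Z$ be the set of edges of $F$ that meet $M$. Deleting $M$ from $F$ leaves disjoint paths. By Lemma~\ref{lem:hubs}, the sizes of $M$ and $Z$ and the number of these paths are bounded in terms of $d$. Enumerate $M$, $Z$ and the pairs of ends of the paths.

For each choice, delete from $G$ the set $M$ and the one-node paths. At each end $v$ of a remaining path, put $Z_v=Z\cap\delta(v)$ and replace $g_v$ by
\[
g'_v(A)=\max_{e\in A}\bigl(g_v(Z_v\cup\{e\})-g_v(Z_v)\bigr).
\]
This gives a local cost. Use Theorem~\ref{thm:main} to find an optimal linkage $L$ for the remaining pairs, and test whether $Z\cup E(L)$ meets the demands. Output the cheapest edge set that passes the test.

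For the correct choice, $Z\cup E(L)$ arises from $F$ by replacing paths of degree-two nodes by other disjoint paths with the same ends, so it is feasible. Each end has exactly one edge in $L$. Hence the cost of $Z\cup E(L)$ is $c(Z)$ plus the modified cost of $L$, and this is at most $c(F)$.
\end{proof}

\end{document}
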